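\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{condition}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\vpi{\varpi}
\def\nab{\nabla}
\def\wh{\widehat}
\def\bR{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\one{\mathbf{1}}

\title{Exact couplings of metastable diffusions to finite Markov chains:
existence and an obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

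\begin{abstract}
We study a gradient diffusion with small noise whose potential has finitely
many local minima. Kurtz and Swanson coupled such a diffusion to a Markov chain
on the minima so that the conditional law of the diffusion, given the chain, is
known exactly. They asked whether the chain can be made to track the well
occupied by the diffusion and to reproduce its mean transition times, and showed
that it can for an asymmetric double well on the line. Under their growth
conditions, we prove that it can for every potential in one dimension, for every
potential with at most three wells, and for generic potentials with any number
of wells in any dimension. In general, however, the answer is negative. In each
dimension $d\ge4$ there is a smooth Morse potential with six wells for which no
such coupling tracks the wells. The obstruction disappears, for every potential,
if the chain is allowed to remember one earlier well.
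\end{abstract}

\section{Introduction}

For $\ep>0$, let $X=X_\ep$ be the solution in $\bR^d$ of
\begin{equation}\label{SDE}
X(t)=X(0)-\int_0^t\nab F(X(s))\,ds+\sqrt{2\ep}\,W(t).
\end{equation}
Here $W$ is a Brownian motion, and the potential $F$, which is subject to the
conditions of Section \ref{S:pot}, has local minima $x_0,\ldots,x_m$. Write
$E_0=\{0,\ldots,m\}$, and let $D_j$ be the set of points carried to $x_j$ by the
flow of $-\nab F$. The generator $A=\ep\Delta-\nab F\cdot\nab$ is symmetric with
respect to the probability measure $\vpi\propto e^{-F/\ep}\,dx$. We denote the
eigenvalues of $-A$ by $0=\la_0<\la_1\le\cdots$, and orthonormal eigenfunctions
by $\eta_0=1,\eta_1,\ldots$.

For small $\ep$, the diffusion moves among the wells much as a Markov chain on
$E_0$ would. This picture is due to Freidlin and Wentzell \cite{FW}. Sharp
asymptotics for transition times and eigenvalues are in \cite{BEGK,BGK}, and
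convergence to a chain on the appropriate time scales is proved in
\cite{RS,LLS}. Kurtz and Swanson \cite[Theorems 2.10 and 3.8]{KS1} found a
relation that is exact at fixed $\ep$. They construct a Markov process $(X,Y)$
in which $Y$ is by itself a chain on $E_0$, with eigenvalues
$-\la_0,\ldots,-\la_m$, and
\begin{equation}\label{exact}
P(X(t)\in\Gamma\mid\cF^Y_t)=\int_\Gamma\al_{Y(t)}\,d\vpi,
\end{equation}
where the $\al_j$ are positive functions in the span of $\eta_0,\ldots,\eta_m$.
This is an intertwining in the sense of \cite{RP,DF}. (Intertwinings are applied
to metastable finite chains in \cite{ACGM}.)

Their theorem does not say that $Y$ locates $X$, since all the $\al_j$ may be
close to $1$. They therefore asked for a \textit{coupling sequence}, that is,
one such coupling for each $\ep$, with
\begin{equation}\label{track}
P(X(t)\in D_j\mid Y(t)=j)\to1
\end{equation}
and
\begin{equation}\label{rates}
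E^i[\tau^Y_j]\sim E^{x_i}[\tau^X_{B_\rho(x_j)}],\qquad i\ne j,
\end{equation}
as $\ep\to0$. Here $\tau$ denotes a hitting time and $B_\rho(x)$ a closed ball.
(The center of the ball is printed as $x_0$ in \cite{KS1}; we follow the
two-well formulation in \cite{KS2}.) In \cite{KS2} they obtained such a sequence
when $d=1$ and there are two nondegenerate wells at different heights. We know
of no other case that has been settled. The nearest result for many wells is
that of Berglund \cite{Be}. It is in discrete time, and concerns the trace of a
process on the wells, sampled at exponentially long intervals.

In this paper we treat any number of wells in any dimension. Theorem
\ref{T:main} gives a coupling sequence with both properties whenever $d=1$,
whenever $m\le2$, and whenever the minima satisfy the generic ordering condition
of \cite{BGK}. Critical points may be degenerate. One would like to remove these
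alternatives altogether, but Theorem \ref{T:no} shows that this is impossible:
for each $d\ge4$ there is a smooth Morse potential with six wells for which
\eqref{exact} and \eqref{track} are incompatible. What does hold for every
potential, again by Theorem \ref{T:main}, is the same statement for a chain on
$E_0\times E_0$. Its second coordinate tracks the well, and its first coordinate
records the value of the second at the last tick of a Poisson clock.

The difficulty is one of sign. In a basis of functions localized in the wells,
the restriction of $A$ to the span of $\eta_0,\ldots,\eta_m$ is a matrix $L$
whose rows sum to zero. Passing through an intermediate well takes time, and
this delay can appear in $L$ as a negative rate between wells that are not
adjacent. In Section \ref{S:fin} we give three ways to remove negative rates
while keeping the spectrum exactly. In Section \ref{S:diff} we estimate $L$ and
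build the couplings. Section \ref{S:six} contains the example in which the
negative rates cannot be removed.

\section{The finite-dimensional problem}\label{S:fin}

\subsection{Assumptions and definitions}

Throughout the paper, limits are taken as $\ep\to0$, assertions are made for all
sufficiently small $\ep$, and $c,C$ are positive constants that do not depend on
$\ep$. We write $a\sim b$ if $a=(1+o(1))b$, which allows both sides to vanish.
For generators, $Q\sim R$ means that $Q_{ij}\sim R_{ij}$ for all $i\ne j$.
Inequalities and absolute values of matrices are entrywise.

Let $R=R_\ep$ be an irreducible, reversible generator on $E_0$, and let
$h=h_\ep>0$ satisfy $hR\to0$. Let $N$ be $hR$ with its diagonal replaced by
zeros. Give a path $\ga=(i_0,\ldots,i_n)$ the weight
$N_\ga=\prod_lN_{i_{l-1}i_l}$, and let $w_{ik}$ be the largest weight of a path
from $i$ to $k$. Thus $w_{ii}=1$. Define
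\[
\|Z\|_w=\max_{i,k}|Z_{ik}|/w_{ik},
\]
and write $o_w(1)$ for a matrix whose norm tends to $0$. Since
$w_{ij}w_{jk}\le w_{ik}$, we have $\|ZZ'\|_w\le(m+1)\|Z\|_w\|Z'\|_w$. A path
with $m+1$ steps contains a loop, whose weight tends to $0$. Hence
\[
\|N\|_w\le1,\qquad hR=N+o_w(1),\qquad N^{m+1}=o_w(1),\qquad e^N\ge w/m!.
\]
Suppose $\|Z\|_w$ is bounded and $Z^{m+1}=o_w(1)$. Then any power series with
positive radius of convergence converges at $Z$, uniformly in $\ep$, and
changing $Z$ by $o_w(1)$ changes the sum by $o_w(1)$.

\begin{assum}\label{A:L}
The real matrix $L$ is diagonalizable, with eigenvalues
$0=-\la_0>-\la_1\ge\cdots\ge-\la_m$. It satisfies $L\one=0$ and $hL=N+o_w(1)$.
\end{assum}

This assumption is in force for the rest of the section. It does not make $L$ a
generator. It does give $e^{hL}=e^N+o_w(1)$, so $e^{hL}$ is stochastic and
$e^{hL}\ge cw$.

\begin{defn}\label{D:real}
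Let $\wh E$ be a fixed finite set and $y$ a map from $\wh E$ onto $E_0$. A
\textit{realization} of $L$ on $\wh E$ consists of a generator $Q$ on $\wh E$
and a stochastic $\wh E\times E_0$ matrix $M$ such that $QM=ML$,
$M_{a,y(a)}\to1$ for all $a$, and
\begin{equation}\label{lump}
\sum_{b:\,y(b)=k}Q_{ab}\sim R_{y(a),k},\qquad k\ne y(a).
\end{equation}
On $E_0$ we take $y(i)=i$, and on $E_0\times E_0$ we take $y(i,j)=j$.
\end{defn}

\subsection{Construction of the chains}

Our first lemma disposes of the requirement that $M$ be nonnegative. Let
$J_{aj}=1_{\{y(a)=j\}}$.

\begin{lemma}\label{L:pos}
Let $Q$ be a generator satisfying \eqref{lump}, and let $M$ be a real matrix
with $QM=ML$ and $M\one=\one$. Suppose $|M-J|\le\de JS$, where $\de\to0$ and $S$
is a stochastic matrix that commutes with $L$. Then $L$ has a realization with
generator $Q$.
\end{lemma}

\begin{proof}
Put $M'=(1-\de)M(I-\de S)^{-1}$. Then $QM'=M'L$ and $M'\one=\one$. Since
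$M\ge J(I-\de S)$ and $(I-\de S)^{-1}\ge0$, we have $M'\ge(1-\de)J$.
\end{proof}

We will use the inverse function theorem in the following form. Suppose that
$\Xi=\Xi_\ep$ maps a fixed ball about $0$ in $\bR^p$ into $\bR^q$, with
uniformly bounded second derivatives. If $\Xi(0)\to0$ and $D\Xi(0)$ has a
uniformly bounded right inverse, then $\Xi$ has a zero that tends to $0$.

\begin{prop}\label{P:memory}
The matrix $L$ has a realization on $E_0\times E_0$.
\end{prop}

\begin{proof}
Fix $i$. For $s\in[-\frac12,\frac12]^{E_0}$ with $s_i=0$, let $R(s)$ be the
generator with off-diagonal entries $(1+s_k)R_{jk}$. Define an operator on
matrices by $\cT_sZ=hR(s)Z-hZL$. It is the difference of two commuting, bounded
operators whose $(m+1)$st powers tend to $0$. Therefore $\cT_s^{2m+1}\to0$, and
$1-\cT_s$ has a uniformly bounded inverse. Let $Z(s)=(1-\cT_s)^{-1}I$, so that
\begin{equation}\label{sylv}
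R(s)Z(s)+h^{-1}(I-Z(s))=Z(s)L.
\end{equation}
Applying this to $\one$ gives $Z(s)\one=(I-hR(s))^{-1}\one=\one$.

We choose $s$ so that row $i$ of $Z(s)$ is row $i$ of the identity. For
$k\ne i$, let $\Xi_k(s)=Z(s)_{ik}/w_{ik}$. These functions have bounded second
derivatives, and $\Xi(0)\to0$ because
$Z(0)-I=(1-\cT_0)^{-1}(hR-hL)=o_w(1)$. Differentiating, we find that
\[
\partial_l\Xi_k(0)=\frac1{w_{ik}}\sum_{a+b\le2m}(-1)^b\binom{a+b}a
(N^{a+1})_{il}(N^b)_{lk}+o(1).
\]
When $l=k$, the terms with $b=0$ contribute at least $1$ and the others tend to
$0$. In all cases $|\partial_l\Xi_k(0)|\le Cw_{il}w_{lk}/w_{ik}+o(1)$. Thus the
entries of $D\Xi(0)$ are bounded, and their product around any cycle of length
at least two tends to $0$. It follows that $\det D\Xi(0)\ge1-o(1)$, and so $\Xi$
has a zero $s^i\to0$.

Now let the chain jump from $(i,j)$ to $(i,k)$ at rate $R(s^i)_{jk}$ and, if
$i\ne j$, from $(i,j)$ to $(j,j)$ at rate $1/h$. This gives \eqref{lump}. Let
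row $(i,j)$ of $M$ be row $j$ of $Z(s^i)$. Row $(j,j)$ of $M$ is then row $j$ of
the identity, so \eqref{sylv} says that $QM=ML$. Since $Z(s^i)=I+o_w(1)$, Lemma
\ref{L:pos} applies with $S=e^{hL}$.
\end{proof}

The next proof is a transversality argument, of the kind used in inverse
eigenvalue problems for graphs \cite{BFH}.

\begin{prop}\label{P:line}
If $R$ is tridiagonal, or if $m\le2$, then $L$ has a realization on $E_0$. In
the first case $Q$ may be taken tridiagonal.
\end{prop}

\begin{proof}
If $R$ is tridiagonal, then $w_{ik}$ is the weight of the monotone
nearest-neighbor path from $i$ to $k$. Suppose $m=2$, and let $\pi$ be a
reversible measure for $R$. For each $\ep$, label the states so that
$\pi_0R_{02}$ is the smallest of the three numbers $\pi_iR_{ij}$, $i<j$. Then
$w_{01}=N_{01}$ and $w_{21}=N_{21}$. Also $\pi_iw_{ij}=\pi_jw_{ji}$. If
$w_{02}=N_{02}$, it follows that $w=N$ off the diagonal, and we may take $Q=L$
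and $M=I$. Otherwise $w$ is again given by the monotone paths.

Let $G$ have zero diagonal and off-diagonal entries $g_{ik}w_{ik}$. Put
$Q'=(I+G)L(I+G)^{-1}$ and
\[
\Xi_{ik}(g)=(hQ'_{ik}-N_{ik})/w_{ik},\qquad|i-k|\ge2.
\]
Then $\Xi(0)\to0$, and $\Xi$ has bounded second derivatives near $0$. The
derivative of $hQ'$ at $0$ is $GN-NG+o_w(1)$. In its $(i,k)$ entry, intermediate
indices that are not between $i$ and $k$ contribute $o(w_{ik})$. So $D\Xi(0)$
converges to the linear map with components
\[
g_{i,k-1}-g_{i+1,k}\quad(k\ge i+2),\qquad g_{i,k+1}-g_{i-1,k}\quad(k\le i-2).
\]
This map takes successive differences along each diagonal of $g$, and is onto.
Hence $\Xi$ has a zero with $G=o_w(1)$. For this $G$ we have $Q'_{ik}=R_{ik}$
when $|i-k|\ge2$, and $Q'_{ik}\sim R_{ik}$ when $|i-k|=1$. Let $D\to I$ be the
diagonal matrix of row sums of $I+G$. Then $Q=D^{-1}Q'D$ is a generator, and
Lemma \ref{L:pos} applies with $M=D^{-1}(I+G)$ and $S=e^{hL}$.
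\end{proof}

\begin{prop}\label{P:sep}
Suppose $\la_k/\la_{k+1}\to0$ for all $k<m$. Then the spectral projections
$\Pi^L_0,\ldots,\Pi^L_m$ of $L$ have bounded entries. If, in addition,
$(\Pi^L_k)_{ii}\to1_{\{i=k\}}$ for all $i,k$, then $L$ has a realization on
$E_0$.
\end{prop}

\begin{proof}
Let $Q\sim R$ be any reversible generator, and let
$0=\mu_0<\mu_1\le\cdots\le\mu_m$ be the eigenvalues of $-Q$. Both $e^{hQ}$ and
$e^{hL}$ equal $e^N+o_w(1)$, so $e^{hQ}-I\sim e^{hL}-I$ as generators. By Remark
\ref{R:res}, the stochastic matrices
\[
G^Q_r=r(r+I-e^{hQ})^{-1},\qquad G^L_r=r(r+I-e^{hL})^{-1}
\]
have equivalent entries, for any choice of $r=r_\ep>0$.

Put $\wh\la_k=1-e^{-h\la_k}\sim h\la_k$, and define $\wh\mu_k$ in the same way.
Fix $k\ge1$ and pass to a subsequence along which all the ratios
$\wh\la_l/\wh\la_k$ and $\wh\mu_l/\wh\la_k$ have limits $a_l$ and $b_l$ in
$[0,\infty]$. Comparing traces at $r=x\wh\la_k$ gives
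$\sum_lx/(x+a_l)=\sum_lx/(x+b_l)$ for all $x>0$. The two ordered lists therefore
agree, and so $\mu_k\sim\la_k$.

Writing $r_l=\wh\la_{k\vee l}$, we have
\[
\Pi^Q_k=\prod_{l\ne k}
\frac{G^Q_{r_l}-r_l(r_l+\wh\mu_l)^{-1}I}
{r_l(r_l+\wh\mu_k)^{-1}-r_l(r_l+\wh\mu_l)^{-1}},
\]
and there is the corresponding formula for $L$. The denominators tend to
$\pm\frac12$. Expanding the products, we obtain
\begin{equation}\label{proj}
|\Pi^L_k|\le CS_1,\qquad|\Pi^Q_k-\Pi^L_k|\le o(1)S_1,\qquad
S_1=\Big(\frac{I+\sum_{l=1}^mG^L_{\wh\la_l}}{m+1}\Big)^m.
\end{equation}
The matrix $S_1$ is stochastic, which proves the first assertion.

Now take $Q(s)=\operatorname{diag}(1,e^{s_1},\ldots,e^{s_m})R$, and let
$\Xi_k(s)=\log(\mu_k(s)/\la_k)$ for $1\le k\le m$. We have shown that
$\Xi(0)\to0$. On the cube $|s|_\infty\le2|\Xi(0)|_\infty$ we have $Q(s)\sim R$,
so the eigenvalues are simple, and
$\partial_i\Xi_k(s)=(\Pi_k^{Q(s)})_{ii}\to1_{\{i=k\}}$ uniformly. Hence
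$s\mapsto s-\Xi(s)$ is a contraction of the cube into itself. At its fixed
point, $Q=Q(s)$ has the same eigenvalues as $L$. The matrix
$M=\sum_k\Pi^Q_k\Pi^L_k$ then satisfies $QM=ML$ and $M\one=\one$. By
\eqref{proj}, $|M-I|\le o(1)S_1^2$, and Lemma \ref{L:pos} completes the proof.
\end{proof}

\section{Diffusions with several wells}\label{S:diff}

\subsection{The potential function}\label{S:pot}

We work under \cite[Assumption 3.1]{KS1}, which is the following.

\begin{assum}\label{A:F}
The function $F\in C^3(\bR^d)$ tends to infinity at infinity and has exactly
$m+1\ge2$ local minima. There are $a_1,a_2>0$ with $a_2<2a_1-2$ such that both
$|\nab F|^2$ and $(|\nab F|-2\Delta F)^2$ lie between $c|x|^{a_1}-C$ and
$C|x|^{a_2}+C$.
\end{assum}

By \cite[Proposition 3.7]{KS1}, the diffusion does not explode, $A$ is
self-adjoint on $L^2(\vpi)$ with discrete spectrum, and each $\eta_k$ is bounded
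and continuous. Let $P_t$ be the semigroup, $\|\cdot\|$ the norm of $L^2(\vpi)$,
and $\cE(f,g)=\ep\int\nab f\cdot\nab g\,d\vpi$, with $\cE(f)=\cE(f,\bar f)$. Let
$V$ be the span of $\eta_0,\ldots,\eta_m$, and $\Pi$ the orthogonal projection
onto $V$. We normalize $F$ by $\min F=0$.

The assumption gives $|\Delta F|\le C(1+|x|^{a_2/2})$ and
$F\le C(1+|x|^{1+a_2/2})$, where $1+a_2/2<a_1$. Hence $AF\le C-cF^{1+\de}$ for
some $\de>0$. By It\^o's formula, Jensen's inequality, and comparison with
$y'=C-cy^{1+\de}$,
\begin{equation}\label{down}
\sup_xE^x[F(X(1))]\le C.
\end{equation}

Let $\wh F(x,y)$ be the infimum, over paths from $x$ to $y$, of the maximum of
$F$ on the path. For a finite set $H$, let $\wh F(x,H)=\min_{y\in H}\wh F(x,y)$.
Put $\cM_k=\{x_0,\ldots,x_k\}$. Each component of an open sublevel set of $F$
contains a local minimum, so $\wh F(y,\cM_m)=F(y)$ for all $y$. The next lemma
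therefore always applies with $k=m$ and $b=0$.

\begin{lemma}\label{L:poinc}
Suppose $\wh F(y,\cM_k)\le F(y)+b$ for all $y$. Let $\ka>0$, and let $\rho>0$ be
such that $F\le F(x_i)+\ka/4$ on each $B_\rho(x_i)$. If
$\int_{B_\rho(x_i)}f\,dx=0$ for all $i\le k$, then
$\|f\|^2\le e^{(b+\ka)/\ep}\cE(f)$. In particular,
$\la_{k+1}\ge e^{-(b+\ka)/\ep}$.
\end{lemma}

\begin{proof}
Expanding $\int|\nab f-f\nab F/2\ep|^2\,d\vpi\ge0$ gives
\[
\cE(f)\ge\int\Big(\frac{|\nab F|^2}{4\ep}-\frac{\Delta F}2\Big)f^2\,d\vpi.
\]
Thus $\|f\|^2\le\cE(f)+C\int_Kf^2\,d\vpi$ for a fixed compact set $K$. Given
$y\in K$, choose a connected, finite union of open balls on which
$F\le F(y)+b+\ka/4$. We may arrange that one ball is the interior of some
$B_\rho(x_i)$ with $i\le k$, and that another is a ball $O_y$ about $y$ on which
$F\ge F(y)-\ka/4$. The Poincar\'e inequality for Lebesgue measure on this union
gives $\int_{O_y}f^2\,d\vpi\le C_y\ep^{-1}e^{(b+\ka/2)/\ep}\cE(f)$. Finitely
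many of the $O_y$ cover $K$. The last assertion is the min-max principle.
\end{proof}

The following ordering condition comes from \cite{BGK}, and is part of the
standing assumption of \cite[Section 2]{KS2}. We omit the conditions on saddle
points and Hessians that accompany it there.

\begin{condition}\label{C:order}
The minima can be labeled so that, for $0\le i<k\le m$,
\[
d_k:=\wh F(x_k,\cM_{k-1})-F(x_k)<\wh F(x_i,\cM_k\setminus\{x_i\})-F(x_i).
\]
\end{condition}

Choosing $x_m,x_{m-1},\ldots$ in turn, one sees that the condition can fail only
if two barriers $\wh F(x_i,x_j)-F(x_i)$, seen from different minima $x_i$, are
exactly equal. In this sense it is generic. For nondegenerate potentials, much
sharper forms of the next lemma are in \cite{BGK}.

\begin{lemma}\label{L:order}
Under Condition \ref{C:order}, $\la_k/\la_{k+1}\to0$ for $k<m$. Moreover, for
$k\le m$ and any small ball $B$ centered at $x_k$, the sign of $\eta_k$ can be
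chosen so that $\|\eta_k-\vpi(B)^{-1/2}1_B\|\to0$.
\end{lemma}

\begin{proof}
The condition implies $d_1>\cdots>d_m>d_{m+1}:=0$. For $l\ge1$, choose $l'<l$
with $\wh F(x_l,x_{l'})=F(x_l)+d_l$. The condition also implies
$F(x_{l'})<F(x_l)$. Iterating $l\mapsto l'$ has two consequences. First,
$\wh F(y,\cM_{k-1})\le F(y)+d_k$ for all $y$. By Lemma \ref{L:poinc},
$\la_k\ge e^{-(d_k+\de)/\ep}$ for $1\le k\le m+1$ and any fixed $\de>0$. Second,
$x_k$ is the only minimizer of $F$ on its component $O_k$ of
$\{F<F(x_k)+d_k\}$, and $x_0$ is the only global minimizer.

Let $\zeta_0=1$. For $k\ge1$, let $\zeta_k$ be the multiple of
$1_{O_k}\min\{\de,F(x_k)+d_k-F\}$ that is nonnegative and has norm one. Then
$\|\zeta_k-\vpi(B)^{-1/2}1_B\|\to0$ and $\cE(\zeta_k)\le e^{-(d_k-2\de)/\ep}$.
The $\zeta_k$ are asymptotically orthonormal, so the min-max principle gives
$\ep\log\la_k\to-d_k$. For small $\de$ we have $\cE(\zeta_k)=o(\la_{k+1})$, so
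$\zeta_k$ is within $o(1)$ of the span of $\eta_0,\ldots,\eta_k$. By induction
on $k$, it is within $o(1)$ of $\pm\eta_k$.
\end{proof}

\subsection{Reduction of the generator}\label{S:red}

In this subsection only Assumption \ref{A:F} is used. Choose disjoint closed
balls $U_i$ centered at the $x_i$, so that $x_i$ is the only minimizer of $F$ on
$U_i$. Choose $\ka>0$ with $F\ge F(x_i)+6\ka$ on $\partial U_i$ for every $i$,
and put
\[
T=e^{2\ka/\ep},\qquad h=e^{4\ka/\ep}.
\]
A quantity is \textit{negligible} if it is $O(e^{-n/\ep})$ for every $n$.

When space and time are both rescaled by $\ep$, the equation $\partial_tp=Ap$
becomes a heat equation with locally bounded drift. For nonnegative solutions,
the parabolic Harnack inequality thus gives $p(t,x)\le Cp(t+\ep,y)$ when
$t\ge1$, $|x-y|\le\ep$, and $x$ is in a fixed compact subset of the domain.
Averaging over $y$, we obtain
\begin{equation}\label{dens}
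P^x(X(1)\in\cdot)\le e^{C/\ep}\vpi,\qquad\text{$x$ in a fixed compact set.}
\end{equation}
We can also iterate the inequality $\lceil2\rho/\ep\rceil$ times. If $\rho$ is
small, and $p\ge0$ is a solution inside $U_i$ that increases with $t$, this
gives
\begin{equation}\label{harn}
p(t,x)\le e^{\ka/\ep}p(t+1,y),\qquad x,y\in B_\rho(x_i),\ t\ge1.
\end{equation}

Choose $\rho_0>0$ so that, for $\rho<\rho_0$, the ball $B_i=B_\rho(x_i)$ is
interior to $U_i$, \eqref{harn} holds, and $F\le F(x_i)+\ka/4$ on $B_i$. Fix such
a $\rho$. Let $\pi_i=\vpi(B_i)$, $g_i=1_{B_i}/\pi_i$, and $\vpi^i=g_i\vpi$. Let
$\si_i$ be the hitting time of $\bigcup_{j\ne i}B_j$. As in \cite{DLLN,Be}, we
will define rates by means of quasi-stationary distributions. The point is that
the errors are relative, however small the rate may be.

\begin{lemma}\label{L:step}
There is an irreducible generator $R$ on $E_0$, with $hR\to0$, whose positive
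entries are at least $e^{-C/\ep}$, and which has the following properties,
uniformly in $x\in B_i$, for $j\ne i$.
\begin{enumerate}[(i)]
\item $P^x(X(t)\in B_i,\ \si_i>t)\to1$, uniformly in $t\in[T,2h]$.
\item $P^x(\si_i\le t,\ X(\si_i)\in B_j)=R_{ij}(t+o(h))$, uniformly in
$t\in[0,2h]$.
\item $P^x(X(\si_i)\in B_j)\sim R_{ij}/|R_{ii}|$ and
$E^x[\si_i]\sim1/|R_{ii}|$.
\end{enumerate}
If $d=1$ and the minima are listed from left to right, then $R$ is tridiagonal.
In addition, for every $r>0$,
\begin{equation}\label{conc}
\sup_{t\le3h}P^{\vpi^i}(X(t)\notin B_r(x_i))\to0.
\end{equation}
\end{lemma}

\begin{proof}
After hitting $\partial U_i$, the process stays within distance $\ep$ of it for
time $\ep$ with probability at least $c$. This neighborhood of $\partial U_i$
has $\vpi$-measure at most $\pi_ie^{-(6\ka-o(1))/\ep}$. Computing the expected
time spent there by the stationary process, we get
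$P^{\vpi^i}(\tau_{\partial U_i}\le4h)\le e^{-(2\ka-o(1))/\ep}$. By \eqref{harn},
\begin{equation}\label{stay}
\sup_{x\in B_i}P^x(\tau_{\partial U_i}\le3h)\to0.
\end{equation}
Under $P^{\vpi^i}$ the law of $X(t)$ is at most $\vpi/\pi_i$, and
$\vpi(U_i\setminus B_r(x_i))=o(\pi_i)$. This proves \eqref{conc}.

Consider $-A$ with Dirichlet conditions on the component of
$\bR^d\setminus\bigcup_{j\ne i}B_j$ that contains $B_i$. Let $\theta>0$ be its
principal eigenvalue, and let $\nu$ be the probability measure whose density
with respect to $\vpi$ is a principal eigenfunction. Then
$P^\nu(X(t)\in\cdot,\ \si_i>t)=e^{-\theta t}\nu$. So, under $P^\nu$, the time
$\si_i$ is exponential and independent of $X(\si_i)$. Define
\[
R_{ij}=\theta P^\nu(X(\si_i)\in B_j),\qquad R_{ii}=-\theta.
\]
By Lemma \ref{L:poinc}, the second Dirichlet eigenvalue is at least
$e^{-\ka/\ep}$. Together with \eqref{dens}, this gives a function $b$ such that,
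for $x\in B_i$ and $t\ge1$,
\begin{equation}\label{qsd}
\|P^x(X(t)\in\cdot,\ \si_i>t)-b(x)e^{-\theta t}\nu\|_{TV}
\le\exp\big(C/\ep-(t-1)e^{-\ka/\ep}\big).
\end{equation}
The right side is negligible for $t\ge T$, and so is its integral over
$[T,\infty)$. Taking $t=T$ and $t=3h$ and using \eqref{stay}, we see that
$\theta h\to0$ and $b\to1$ uniformly on $B_i$. By \eqref{conc}, $\nu(B_i)\to1$.
This proves (i) and the second part of (iii).

If $d=1$ and $x_j$ is not a neighbor of $x_i$, then $X(\si_i)\in B_j$ is
impossible and $R_{ij}=0$. In every other case, $B_i$ can be joined to $B_j$ by
smooth paths that avoid the other balls. Let
$p(t,x)=P^x(\si_i\le t,\ X(\si_i)\in B_j)$. Girsanov's theorem gives
$p(1,\cdot)\ge e^{-C/\ep}$ on $B_i$. Since $\int p(t,\cdot)\,d\nu\le tR_{ij}$, we
have $R_{ij}\ge e^{-C/\ep}$. By \eqref{harn}, we also have
$p(T,x)\le2e^{\ka/\ep}(T+1)R_{ij}=o(hR_{ij})$ on $B_i$. The Markov property at
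time $T$ and \eqref{qsd} now give, for $T\le t\le\infty$,
\[
p(t,x)=o(hR_{ij})+(1+o(1))R_{ij}\,\frac{1-e^{-\theta(t-T)}}\theta.
\]
This yields (ii) and the first part of (iii).
\end{proof}

\begin{prop}\label{P:red}
The generator $R$ in Lemma \ref{L:step} may be taken reversible. The functions
$\be_i=P_h\Pi g_i$ form a basis of $V$, they have integral one, and
$\|\be_i-P_hg_i\|_\infty$ is negligible. The matrix $L$ defined by
$A\be_i=\sum_jL_{ij}\be_j$ satisfies Assumption \ref{A:L}.
\end{prop}

\begin{proof}
For $\ga=(i_0,\ldots,i_n)$, let $H_\ga(t)$ be the event that $X(t)\in B_{i_n}$
and that the balls visited up to time $t$, with consecutive repetitions erased,
are $B_{i_0},\ldots,B_{i_n}$. Let $x\in B_{i_0}$ and $t\le2h$. By Lemma
\ref{L:step}(ii) and the strong Markov property, $P^x(H_\ga(t))\le3^nN_\ga$.
When $N_{ij}>0$ and $x\in B_i$, the same estimate says that the distribution
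function of the measure $N_{ij}^{-1}P^x(\si_i/h\in\cdot,\ X(\si_i)\in B_j)$
converges uniformly on $[0,2]$ to that of Lebesgue measure. Starting from Lemma
\ref{L:step}(i), induction on $n$ gives
\begin{equation}\label{path}
P^x(H_\ga(t))=N_\ga\Big(\frac{(t/h)^n}{n!}+o(1)\Big),
\end{equation}
uniformly in $x\in B_{i_0}$ and $t\le2h$, where we require $t\ge T$ if $n=0$.

By time reversal, $\pi_iP^{\vpi^i}(H_{(i,j)}(h))$ is symmetric in $i$ and $j$.
So \eqref{path} gives $\pi_iR_{ij}\sim\pi_jR_{ji}$. We replace $R_{ij}$ by the
equivalent rate $(R_{ij}+\pi_jR_{ji}/\pi_i)/2$, which makes $R$ reversible and
preserves all of our estimates.

Let $K(t)_{ij}=\int_{B_j}P_t\Pi g_i\,d\vpi$. Since $\la_{m+1}\ge e^{-\ka/\ep}$,
this differs negligibly from $P^{\vpi^i}(X(t)\in B_j)$ when $t\ge h$. Negligible
matrices are $o_w(1)$, because $w\ge e^{-C/\ep}$. Summing \eqref{path} over
paths, and using $\sum_{n>m}(3N)^n=o_w(1)$, we obtain
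\[
K(h)=e^N+o_w(1),\qquad K(2h)=e^{2N}+o_w(1).
\]
In particular $K(h)\to I$, so the $\be_i$ form a basis of $V$. Hence $L$ is
diagonalizable, with eigenvalues $-\la_0,\ldots,-\la_m$. Each $\be_i$ has
integral one, and so $L\one=0$. From $K(2h)=e^{hL}K(h)$ we get
$e^{hL}=e^N+o_w(1)$. The eigenvalues of $L$ are real, so the series for
$\log(I+Z)$ at $Z=e^{hL}-I$ sums to $hL$. It follows that $hL=N+o_w(1)$.

It remains to prove the uniform estimate. By \eqref{down} and \eqref{dens},
every bounded $f$ satisfies
\begin{equation}\label{sup}
\|P_2f\|_\infty\le\tfrac14\|f\|_\infty+e^{C/\ep}\|f\|.
\end{equation}
We know that $\la_m\to0$, so \eqref{sup} gives $\|\eta_k\|_\infty\le e^{C/\ep}$
for $k\le m$. Thus $f=g_i-\Pi g_i$ satisfies $\|f\|_\infty\le e^{C/\ep}$, while
$\|P_tf\|$ is negligible for $t\ge h/2$. Iterating \eqref{sup} between times
$h/2$ and $h$ shows that $\|P_hf\|_\infty$ is negligible.
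\end{proof}

\subsection{The coupling sequences}

The coupling itself is that of \cite[Theorem 2.10]{KS1}. We need it for chains
with more than $m+1$ states, so we include a short proof.

\begin{lemma}\label{L:couple}
Let $Q$ be a generator on a finite set $\wh E$. Suppose that the functions
$\al_a\in V$, $a\in\wh E$, satisfy $\inf\al_a>0$, $\int\al_a\,d\vpi=1$, and
\begin{equation}\label{inter}
A\al_a=\sum_bQ_{ab}\al_b.
\end{equation}
Let $(X,\wh Y)$ be the Markov process in which $X$ solves \eqref{SDE} and
$\wh Y$ jumps from $a$ to $b$ at rate $q_{ab}(X(t))$, where
$q_{ab}=Q_{ab}\al_b/\al_a$. Suppose that, given $\wh Y(0)=a$, the law of $X(0)$
is $\al_a\vpi$. Then $\wh Y$ is a Markov chain with generator $Q$, and
\eqref{exact} holds with $\wh Y$ in place of $Y$.
\end{lemma}

\begin{proof}
The function $q_a=\sum_{b\ne a}q_{ab}$ is bounded, and \eqref{inter} says that
$(A-q_a)\al_a=Q_{aa}\al_a$. Start from $\wh Y(0)=a$, and let $\tau$ be the first
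jump time. The Feynman--Kac formula and the symmetry of $A-q_a$ give
$P(X(t)\in dx,\ \tau>t)=e^{Q_{aa}t}\al_a(x)\vpi(dx)$. Therefore
\[
P(\tau\in dt,\ \wh Y(\tau)=b,\ X(\tau)\in dx)
=e^{Q_{aa}t}Q_{ab}\,dt\;\al_b(x)\vpi(dx).
\]
Both conclusions follow by iterating this at the successive jumps.
\end{proof}

\begin{thm}\label{T:main}
Let $F$ satisfy Assumption \ref{A:F}, and fix $\rho\in(0,\rho_0)$. Take
$\wh E=E_0$ if at least one of the following holds:
\begin{enumerate}[(a)]
\item $d=1$;
\item $m\le2$;
\item $F$ satisfies Condition \ref{C:order}.
\end{enumerate}
In all other cases, take $\wh E=E_0\times E_0$. Then, for all small $\ep$, there
is a coupling $(X,\wh Y)$ as in Lemma \ref{L:couple} for which $Y=y(\wh Y)$ has
the following properties.
\begin{enumerate}[(i)]
\item For each $r>0$ there are numbers $\de_\ep\to0$ such that, for every
$t\ge0$ and every initial distribution of $\wh Y$,
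\[
P\big(X(t)\in B_r(x_{Y(t)})\mid\cF^{\wh Y}_t\big)\ge1-\de_\ep\quad\text{a.s.}
\]
\item If $y(a)=i\ne j$, then
$E^a[\tau^Y_j]\sim E^{x_i}[\tau^X_{B_\rho(x_j)}]$.
\end{enumerate}
In cases (a)--(c), the chain $Y=\wh Y$ has eigenvalues $0,-\la_1,\ldots,-\la_m$,
and the coupling is one of those in \cite[Theorem 3.8]{KS1}. In case (a), $Y$
may be taken to be a birth and death chain.
\end{thm}

\begin{proof}
Let $R$, $L$, and $\be_i$ be as in Proposition \ref{P:red}. We first check that
$L$ has a realization on $\wh E$. For $E_0\times E_0$ this is Proposition
\ref{P:memory}, and in cases (a) and (b) it is Proposition \ref{P:line}. In case
(c), Lemma \ref{L:order} shows that the eigenvalues are separated, so the
$\Pi^L_k$ are bounded. Integrating
$\sum_j(\Pi^L_k)_{ij}\be_j=\eta_k\int\be_i\eta_k\,d\vpi$ over $B_i$, and using
Lemma \ref{L:order} again, we get
\[
(\Pi^L_kK(h))_{ii}
=\frac{e^{-h\la_k}}{\pi_i}\Big(\int_{B_i}\eta_k\,d\vpi\Big)^2\to1_{\{i=k\}}.
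\]
Since $K(h)\to I$, Proposition \ref{P:sep} applies.

Given a realization $(Q,M)$, define
\[
\al_a=\ep+(1-\ep)\sum_jM_{aj}\be_j.
\]
The negative part of $\be_j$ is uniformly negligible, so $\al_a\ge\ep/2$. Also
$\int\al_a\,d\vpi=1$, and \eqref{inter} follows from $QM=ML$ and $Q\one=0$. So
Lemma \ref{L:couple} applies. Since $\al_a-P_hg_{y(a)}\to0$ in $L^1(\vpi)$,
property (i) follows from \eqref{conc}.

For (ii), we apply Lemma \ref{L:FW} twice, with $o=j$ and all $c_i=1$. The first
chain consists of the positions of $X$ at its successive arrivals in a new ball,
and the cost is $E^x[\si_i]$ on $B_i$. The hypothesis is then Lemma
\ref{L:step}(iii). The second is the jump chain of $\wh Y$, with classes
$y^{-1}(i)$ and cost $1/|Q_{aa}|$, and the hypothesis is \eqref{lump}. Thus both
sides of (ii) are equivalent to the mean time for the chain with generator $R$
to go from $i$ to $j$.

Finally, let $\wh E=E_0$. Then $M\to I$, so $Q$ is similar to $L$. Write
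$\al_i=1+\sum_{k=1}^m\xi^{(k)}_i\eta_k$. By \eqref{inter},
$Q\xi^{(k)}=-\la_k\xi^{(k)}$. By (i), the $\al_i$ are linearly independent, so
$\xi^{(k)}\ne0$. These are the data of \cite[Theorem 3.8]{KS1}.
\end{proof}

\begin{rmk}
Property (i) implies \eqref{track} whenever $D_j$ is a neighborhood of $x_j$,
which is so if $x_j$ is an isolated critical point. We have used balls because
Assumption \ref{A:F} alone allows $D_j=\{x_j\}$. The coupling may depend on
$\rho$, but it does not depend on $r$.
\end{rmk}

\section{A potential with six wells}\label{S:six}

\subsection{Definition and symmetries}

Identify $\bR^4$ with $\mathbb C^2$, and write
\[
z_1=re^{ia}\sin s,\qquad z_2=re^{ib}\cos s,\qquad0\le s\le\pi/2.
\]
The Euclidean metric is $dr^2+r^2(ds^2+\sin^2\!s\,da^2+\cos^2\!s\,db^2)$. Let
$f(s)=\sin^22s$ and $q(a)=1-\cos3a$, and define $s_1\in(0,\pi/4)$ by
$f(s_1)=1/16$. Choose smooth, nondecreasing functions $p$ and $g$ that vanish
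near $0$, with $p=1$ on $[s_1,\pi/2]$ and $g=1$ on $[1/2,\infty)$. Define
\begin{equation}\label{F6}
\begin{split}
\Theta&=f(s)+6p(s)q(a)+6p(\pi/2-s)q(b),\\
F&=6(r^2-1)^2+g(r)\Theta+25(1-g(r)).
\end{split}
\end{equation}
This function is smooth, and satisfies the growth conditions of Assumption
\ref{A:F} with $a_1=a_2=6$.

Since $\Theta\le25$, the critical points of $F$ are a nondegenerate maximum at
the origin and the critical points of $\Theta$ on the unit sphere. The
derivative $\partial_s\Theta$ is positive on $(0,\pi/4)$ and negative on
$(\pi/4,\pi/2)$. The critical points on the sphere are therefore given by
\[
s=0,\ q'(b)=0;\qquad s=\pi/4,\ q'(a)=q'(b)=0;\qquad s=\pi/2,\ q'(a)=0.
\]
All of them are nondegenerate. There are six local minima, all with $F=0$,
forming two triples
\[
\cM_-=\{z_1=0,\ z_2^3=1\},\qquad\cM_+=\{z_1^3=1,\ z_2=0\}.
\]
They lie in different components of $\{F<1\}$. Each point of $\cM_-$ is joined
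to each point of $\cM_+$ through a saddle of height $1$, so the wells form the
graph $K_{3,3}$.

We quote one result from the literature. Its two parts are from
\cite[Proposition 1.7]{HS} and \cite[Theorem 7.1]{HHS}. For the present setting,
see \cite[Section 2]{Mi}, where the operator is unitarily equivalent to $-\ep A$
when the Morse function there is $F/2$.

\begin{thm}\label{T:witten}
Let $F$ be a smooth Morse function with $m+1$ local minima. Suppose that, outside
a compact set, $|\nab F|\ge c$, $|\nab^2F|\le C|\nab F|^2$, and $F\ge c|x|$. Then
$\la_{m+1}\ge c$. If the minima all have height $0$, lie in different components
of $\{F<1\}$, and lie in one component of $\{F\le1\}$, then
$ce^{-1/\ep}\le\la_1\le\la_m\le Ce^{-1/\ep}$.
\end{thm}

From now on $F$ is given by \eqref{F6}. We use the notation of Section
\ref{S:red}, with $\rho$ so small that $B_i\subset D_i\cap\{F<1/2\}$. The
potential is invariant under the group generated by $z_1\mapsto e^{2\pi i/3}z_1$,
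$z_1\mapsto\bar z_1$, and the exchange of $z_1$ and $z_2$. This group permutes
the $\be_i$ as it permutes the minima. Consequently, for $i\ne j$, the entry
$L_{ij}$ has one value $\ell$ for minima in different triples, and another value
$\ell'$ for minima in the same triple. The nonzero eigenvalues of $-L$ are
\[
\la=6\ell\quad\text{(once)},\qquad\la'=3\ell+3\ell'\quad\text{(four times)}.
\]
Our aim is to show that $\ell'<0$.

\subsection{An eigenvalue inequality}

Let $u=\pi_0\sum_i\pm\be_i$, the sign being $\pm$ for $x_i\in\cM_\pm$. Then
$Au=-\la u$. The function $u$ is odd under the exchange of $z_1$ and $z_2$, and
invariant under the rotations and conjugations. By Proposition \ref{P:red} and
\eqref{conc}, $\|u\|_\infty\le1+o(1)$, and $\int u\,d\vpi^i\to\pm1$. Let
\[
\Omega=\{F<3,\ s<\pi/4\},
\]
and note that $1/2<r<2$ on $\{F\le3\}$.

\begin{lemma}\label{L:apriori}
For $x\in\overline\Omega$ and $x_i\in\cM_-$,
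\begin{equation}\label{apriori}
|u(x)-u(x_i)|\le C\la(1+F(x)/\ep)^2e^{F(x)/\ep}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=(1+F/\ep)^{3/2}e^{F/\ep}$. We claim that
$|\nab u|\le C\la\ep^{-1/2}\omega$ on $\{F\le3\}$. Interior estimates give
$|\nab u|\le C/\ep$ on this set. Since $\la\ge ce^{-1/\ep}$, we may assume that
$|\nab u|/\omega$ attains its maximum over $\{F\le3\}$ at a point $x$ with
$F(x)<2$.

Let $\de=\ep(\ep+F(x))^{-1/2}$ and $B=B_\de(x)$. We have $|\nab F|^2\le CF$ on
$\{F\le3\}$, so $|\nab F|\le C\ep/\de$ on $B$. Hence $F$ oscillates by $O(\ep)$
on $B$, and $|\nab u|\le C|\nab u(x)|$ there. After rescaling $B$ to unit size,
the system $A\nab u=(\nab^2F-\la)\nab u$ has the Laplacian as its principal
part, and bounded coefficients. By the interior gradient estimate,
$|\nab u|\ge|\nab u(x)|/2$ on $B_{c\de}(x)$. Let $\tilde u$ be $u-\min_Bu$,
truncated below at $0$ and above at $\max_Bu-\min_Bu$. Then
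\[
c\ep|\nab u(x)|^2\vpi(B)\le\cE(u,\tilde u)=\la\int u\tilde u\,d\vpi
\le C\la\de|\nab u(x)|.
\]
Since $\vpi(B)\ge c\ep^{-2}\de^4e^{-F(x)/\ep}$, the claim follows.

From any $x\in\overline\Omega$, move $r$ to $1$, then $b$ to the nearest zero of
$q$, and then $s$ to $0$. This path ends in $\cM_-$, has length at most
$CF(x)^{1/2}$, and does not increase $F$. Integrating along it proves
\eqref{apriori}.
\end{proof}

By the lemma, $u\to-1$ uniformly on $B_i$ when $x_i\in\cM_-$. We multiply $u$ by
a factor tending to $1$, so that $u=\pm1$ on $\cM_\pm$, and we put $v=1+u$.

\begin{lemma}\label{L:gain}
We have $1-\|u\|^2\ge c\la\log(1/\ep)$.
\end{lemma}

\begin{proof}
Fix $x_i\in\cM_-$, and a smooth function $\zeta\ge0$ that is supported in $B_i$
and equals $1$ near $x_i$. Let $\varphi=-\zeta\log(\ep+F)\ge0$. From
$|\nab F|^2\le CF$ we get $|A\varphi|\le C$. Since
$\vpi(B_i\cap\{F\le\ep\})\ge c$,
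\[
C\int_{B_i}|v|\,d\vpi\ge\int vA\varphi\,d\vpi=-\la\int u\varphi\,d\vpi
\ge c\la\log(1/\ep).
\]
On $B_i$ we have $|1-u^2|\ge|v|$. So $\int|1-u^2|\,d\vpi\ge c\la\log(1/\ep)$, and
it is enough to show that $\int(u^2-1)^+\,d\vpi\le C\la$.

By \eqref{apriori} and symmetry, $k=(|u|-1-C_0\la)^+$ vanishes on $\{F\le\ep\}$
if $C_0$ is large. Hence $\|k\|^2\le C\operatorname{Var}_\vpi(k)$. The function
$k$ is invariant under the whole group, and the only invariant elements of $V$
are the constants. Since $\la_6\ge c$,
\[
\|k\|^2\le C\cE(k)=C\cE(u,k\operatorname{sgn}u)=C\la\int|u|k\,d\vpi
\le C\la\|k\|.
\]
Thus $\|k\|\le C\la$, which gives the required bound.
\end{proof}

We next improve \eqref{apriori} in the directions that lie between the saddles,
using a barrier of Agmon type. Choose a smooth, odd function $\vartheta$ on
$[-\pi/3,\pi/3]$ with $0\le\vartheta'\le7/4$ and $\vartheta'(0)>0$, which equals
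a constant $\vartheta_0>\pi/2$ near $\pi/3$. Extend $\psi=\cos\vartheta$ to have
period $2\pi/3$. Then
\begin{equation}\label{psi}
\psi\ge-\tfrac12,\qquad(\psi')^2\le\tfrac{49}{16}(1-\psi^2),\qquad
cq\le1-\psi\le q.
\end{equation}

\begin{lemma}\label{L:loss}
Let $\Sigma=\{|z_1|\le\sqrt\ep\}\cup\{\psi(a)=\cos\vartheta_0\}$. Then
$\int_\Sigma v^2\,d\vpi\le C\la^2$.
\end{lemma}

\begin{proof}
On $\overline\Omega$ we have $F=f+J$, where $J=6[(r^2-1)^2+p(s)q(a)+q(b)]$. Define
\[
G=\tfrac17J-f(s)\psi(a),\qquad
\Psi=\tfrac12(F-G)=\tfrac12f(1+\psi)+\tfrac37J\ge0.
\]
These functions are $C^{1,1}$, because $f=4|z_1z_2|^2/r^4$. We first show that
\begin{equation}\label{eik}
|\nab F|^2-|\nab G|^2\ge c(F+G)\ge0\quad\text{on }\Omega.
\end{equation}
We have $\nab f\cdot\nab\psi=0$, $\nab f\cdot\nab J\ge0$, and
$2|f\nab\psi\cdot\nab J|\le f^2|\nab\psi|^2+|\nab J|^2$. We also have
$r^2|\nab f|^2=16f(1-f)$ and $r^2f^2|\nab\psi|^2\le4f(\psi')^2$. With
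\eqref{psi}, these give
\begin{align*}
|\nab F|^2-|\nab G|^2
&\ge(1-\psi^2)|\nab f|^2-\tfrac87f^2|\nab\psi|^2+\tfrac{41}{49}|\nab J|^2\\
&\ge r^{-2}(2-16f)f(1-\psi^2)+\tfrac34|\nab J|^2.
\end{align*}
If $s\le s_1$, then $2-16f\ge1$. If $s>s_1$, then $q(a)<1/2$. In that case
$1-\psi^2\le\sin^23a$, while $r^2|\nab J|^2\ge324\sin^23a$. In both cases,
\[
|\nab F|^2-|\nab G|^2\ge r^{-2}f(1-\psi^2)+\tfrac12|\nab J|^2.
\]
By \eqref{psi} and $p\le Cf$, the first term on the right dominates a multiple
of $f(1-\psi)+p(s)q(a)$. Since $q(b)<1/2$, the second dominates a multiple of
$(r^2-1)^2+q(b)$. As $F+G=f(1-\psi)+\frac87J$, this proves \eqref{eik}.

Next, $\Psi\ge1$ on $\partial\Omega$. Indeed, if $s=\pi/4$, then
$2\Psi\ge1+\psi+q(a)\ge2$. If $F=3$, then $2\Psi\ge f/2+\frac67(3-f)>2$.

Let $\Lambda=(1+F/\ep)^2e^{\Psi/\ep}\ge1$. By \eqref{eik},
$|\nab\Psi|^2\le|\nab F|^2\le CF$. It follows that, almost everywhere in
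$\Omega$,
\[
\frac{A\Lambda}\Lambda=\frac{|\nab\Psi|^2-\nab F\cdot\nab\Psi}\ep+O(1)
=-\frac{|\nab F|^2-|\nab G|^2}{4\ep}+O(1)\le C-\frac{c(F-\Psi)}\ep.
\]
For a large constant $C_1$, we thus have $A\Lambda\le-1$ on
$\Omega'=\Omega\cap\{F-\Psi>C_1\ep\}$. On $\overline\Omega\setminus\Omega'$ we
have $|v|\le C\la\Lambda$. This follows from \eqref{apriori} where
$F-\Psi\le C_1\ep$, and from $\la\Lambda\ge c$ on $\partial\Omega$. Since
$|Av|\le2\la$, the weak maximum principle gives $|v|\le C\la\Lambda$ on all of
$\Omega$.

If $\psi(a)=\cos\vartheta_0<0$, then $q(a)>1$, so $F<3$ forces $s<s_1$. If
$|z_1|\le\sqrt\ep$ and $F<3$, then $s\le C\sqrt\ep$. Hence $\Sigma\cap\{F<3\}$ is
contained in $\Omega$, and $G\ge cF-C\ep$ on this set. Therefore
\[
\int_\Sigma v^2\,d\vpi
\le C\la^2\ep^{-2}\int(1+F/\ep)^4e^{-cF/\ep}\,dx+C\vpi(F\ge3)\le C\la^2.
\qedhere
\]
\end{proof}

\begin{prop}\label{P:neg}
For small $\ep$, we have $\ell'<0$, and $\ell'/\ell\to0$.
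\end{prop}

\begin{proof}
Choose a smooth function $\ga$ with $\ga(a+2\pi/3)=\ga(a)+2\pi/3$, whose
derivative is supported in $\{\psi=\cos\vartheta_0\}$. Let
$\chi=\min\{1,|z_1|/\sqrt\ep\}e^{i\ga(a)}$. Then $0\le1-|\chi|^2\le1_\Sigma$ and
$\ep|\nab\chi|^2\le C1_\Sigma$. Rotating $z_1$ through $2\pi/3$ multiplies
$v\chi$ by $e^{2\pi i/3}$, so $\int v\chi\,d\vpi=0$. By Lemma \ref{L:loss} and
$\int u\,d\vpi=0$,
\begin{align*}
\|v\chi\|^2&=1+\|u\|^2+O(\la^2),\\
\cE(v\chi)&=\cE(v,v|\chi|^2)+\ep\int v^2|\nab\chi|^2\,d\vpi\\
&=\la\int uv|\chi|^2\,d\vpi+O(\la^2)=\la\|u\|^2+O(\la^2).
\end{align*}
Lemma \ref{L:gain} now gives
\[
2\cE(v\chi)-\la\|v\chi\|^2=-\la(1-\|u\|^2)+O(\la^2)<0.
\]
Hence $2\la_1<\la$. Since $\la_1=\min\{\la,\la'\}$, this means $2\la'<\la$, which
is $\ell'<0$.

For two minima in the same triple, the corresponding entry of the stochastic
matrix $e^{hL}$ is $h\ell'+O(h^2\ell^2)$. It is nonnegative and $h\ell\to0$, so
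$\ell'/\ell\to0$.
\end{proof}

\subsection{Nonexistence of a tracking coupling}

Suppose $X$ solves \eqref{SDE}, $Y$ is a chain on $E_0$ with generator $Q$, and
$P(X(t)\in\cdot\mid Y(t)=j)=\al(j,\cdot)$ for all $t$ and every initial state of
$Y$. Starting $Y$ at $i$, we obtain
\begin{equation}\label{inter2}
\al(i,\cdot)P_t=\sum_j(e^{tQ})_{ij}\,\al(j,\cdot),\qquad t\ge0.
\end{equation}
In particular, every coupling in \cite[Theorem 3.8]{KS1} satisfies
\eqref{inter2}. The next theorem assumes nothing about the eigenvalues of $Q$,
its symmetry, or its reversibility.

\begin{thm}\label{T:no}
For each $d\ge4$, there are a smooth Morse function on $\bR^d$ satisfying
Assumption \ref{A:F} with $m=5$, and a constant $c>0$, with the following
property. For all small $\ep$, if a generator $Q$ on $E_0$ and probability
measures $\al(j,\cdot)$ satisfy \eqref{inter2}, then
$\min_j\al(j,D_j)\le1-c$. In particular, no coupling sequence on $E_0$ satisfies
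\eqref{track}.
\end{thm}

\begin{proof}
For $d=4$ we use \eqref{F6}. For $d>4$ we use $F(x)+|x'|^2+|x'|^4$ on
$\bR^4\times\bR^{d-4}$. Projection onto $\bR^4$ preserves \eqref{inter2} and the
numbers $\al(j,D_j)$, so it is enough to treat $d=4$.

Suppose that $\al(j,D_j)\to1$ for all $j$ along some sequence $\ep\to0$. Let
$(p_j)$ be a stationary distribution for $Q$. Then $\sum_jp_j\al(j,\cdot)$ is
stationary for $X$, and so equals $\vpi$. Since $\vpi(D_j)\to1/6$, we have
$p_j\to1/6$, and therefore $\al(j,\cdot)\le7\vpi$. Let
$M_{ij}=\pi_0\int\be_j(x)\,\al(i,dx)$. By Proposition \ref{P:red} and
\eqref{conc}, $\pi_0\be_j-1_{D_j}\to0$ in $L^1(\vpi)$. Hence $M\to I$. Applying
\eqref{inter2} to $\be_j$, and using the symmetry of $L$, we get $QM=ML$.

The matrix $\ell^{-1}(L+\la'I)$ has entries $1$ between the two triples, and
entries $\ell'/\ell$ within each triple, including the diagonal. By Proposition
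\ref{P:neg}, its trace is negative. Let $e_\pm$ be the indicator vectors of the
triples, and choose $\theta\to0$ with $2\theta/(1+\theta^2)=\ell'/\ell$. The
matrix is then $k_+k_-^T+k_-k_+^T$, where
$k_\pm=(1+\theta^2)^{-1/2}(e_\pm+\theta e_\mp)$. Conjugating by $M$, we see that
$Z=\ell^{-1}(Q+\la'I)$ has negative trace, and that
\[
Z_{ij}=a_ib'_j+b_ia'_j,\qquad\text{where }a,a'\to e_+\text{ and }b,b'\to e_-.
\]
For $i$ in the triple $\cM_+$, put $t_i=Z_{ii}/(a_ia'_i)=b_i/a_i+b'_i/a'_i$. The
off-diagonal entries of $Z$ are nonnegative. So, for distinct $i,j$ in this
triple,
\[
t_i+t_j=\frac{Z_{ij}}{a_ia'_j}+\frac{Z_{ji}}{a_ja'_i}\ge0.
\]
Thus at most one of the three numbers $t_i$ is negative, and its absolute value
is then no larger than either of the other two. Since $a_ia'_i\to1$, the sum of
$Z_{ii}=a_ia'_it_i$ over the triple is nonnegative. The same argument applies to
$\cM_-$. Hence the trace of $Z$ is nonnegative, a contradiction.
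\end{proof}

\begin{rmk}
The assertion that every potential admits a coupling sequence on $E_0$ with the
two properties of Theorem \ref{T:main} is therefore true for $d=1$ and false for
$d\ge4$. We have not decided it for $d=2$ or $d=3$. A counterexample there would
need at least four wells, and would have to violate Condition \ref{C:order}.
\end{rmk}

\appendix
\section{Appendix}

\subsection{A comparison lemma for Markov chains}

The following is a version of \cite[Chapter 6, Lemmas 3.3 and 3.4]{FW}.

\begin{lemma}\label{L:FW}
Let $\mathcal I$ be a fixed finite set, let $o\in\mathcal I$, and let $c_i\ge0$
for $i\in\mathcal I$. Let $Y$ be a chain on $\mathcal I$, with generator $R$,
that can reach $o$ from every state. Let $(\zeta_n)$ be a Markov chain with
kernel $p$ on a disjoint union $\bigcup_{i\in\mathcal I}S_i$, which reaches $S_o$
almost surely, and let $c(\cdot)\ge0$ be a cost function. Suppose there is a
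positive function $\theta$ such that, for $i\ne o$ and $j\ne i$, uniformly in
$x\in S_i$,
\[
p(x,S_j)\sim\theta(x)R_{ij},\qquad c(x)\sim\theta(x)c_i.
\]
Then, for $i\ne o$, uniformly in $x\in S_i$,
\[
E^x\sum_{n<\tau(S_o)}c(\zeta_n)\sim E^i\int_0^{\tau_o}c_{Y(t)}\,dt.
\]
\end{lemma}

\begin{proof}
Observe $\zeta$ only when it changes class, and charge each new step with the
expected cost of the steps it replaces. The hypothesis is preserved, with
$\theta(x)$ replaced by the expected sum of $\theta$ before the first change of
class. The new transition probabilities sum to one, so this expected sum is
equivalent to $1/|R_{ii}|$. If $\mathcal I=\{i,o\}$, this proves the lemma.

Otherwise choose $k\notin\{i,o\}$. Each visit to $S_k$ now lasts one step. Skip
these visits, and charge their expected cost to the preceding step. The
hypothesis then holds on $\mathcal I\setminus\{k\}$, with rates
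$R_{lj}+R_{lk}R_{kj}/|R_{kk}|$ and costs $c_l+R_{lk}c_k/|R_{kk}|$. This
substitution does not change the right side of the conclusion, since it merely
eliminates the $k$th unknown from the linear system that the right side
satisfies. The lemma follows by induction.
\end{proof}

\begin{rmk}\label{R:res}
Let $Q\sim R$ be generators on $E_0$, and let $r=r_\ep>0$. Adjoin a state $o$
that is entered at rate $r$ from every state, and take $c_i=r1_{\{i=j\}}$. The
lemma, applied to the jump chain of the extended $Q$, shows that $r(r-Q)^{-1}$
and $r(r-R)^{-1}$ have equivalent entries.
\end{rmk}

\end{document}
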